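\documentclass[11pt,twoside]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}
\def\Aut{{\rm Aut}}\def\GL{{\rm GL}}\def\tr{\operatorname{tr}}
\def\<{\langle}\def\>{\rangle}\def\wtil{\widetilde}

\begin{document}

\title{\bf Artin type representations, Garside groups, and linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An element $h$ of a group $H$ determines an action of the braid group $B_n$ on the free product $G$ of $n$ copies of $H$, due to Crisp and Paris. We ask when $G\rtimes B_n$ is linear in characteristic zero.

Suppose that $H$ is finitely generated and that $h$ has a transcendental eigenvalue in some complex representation of $H$. We prove that $G\rtimes B_n$ is linear if and only if $H$ has a matrix coefficient which is invariant under conjugation by $h$ and vanishes only at the identity. It follows that the semidirect products given by Wada's representations are linear. So are the Garside groups which Crisp and Paris build from a linear homogeneous Garside group. We also give examples where $H$ is nilpotent and $G\rtimes B_n$ is not linear.
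\end{abstract}

\section{Introduction}

We fix an integer $n\ge 2$, and write $\sigma_1,\dots,\sigma_{n-1}$ for the usual generators of the braid group $B_n$. A group is called \emph{linear} if it embeds in $\GL_d(\C)$ for some $d$. For finitely generated groups this is the same as linearity over some field of characteristic zero.

Let $h$ be a non-trivial element of a group $H$. Consider isomorphisms $\phi_i:H\to H_i$ onto $n$ copies of $H$, and put $h_i=\phi_i(h)$ and $G=H_1\ast\dots\ast H_n$. In \cite{CP1}, Crisp and Paris define the \emph{Artin type representation} $B_n\to\Aut(G)$ of the pair $(H,h)$. We denote the corresponding semidirect product by $\wtil G=G\rtimes B_n$. In this group, $\sigma_k$ commutes with $H_j$ for $j\neq k,k+1$, and
\begin{equation}\label{action}
\sigma_k\,\phi_k(y)\,\sigma_k^{-1}=h_k^{-1}\phi_{k+1}(y)\,h_k,\qquad
\sigma_k\,\phi_{k+1}(y)\,\sigma_k^{-1}=h_k\,\phi_k(y)\,h_k^{-1}
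\end{equation}
for all $y\in H$.

The pair $(\Z,1)$ gives Artin's action on the free group, and then $\wtil G$ is the Artin group of type $B_n$. The pairs $(\Z,k)$ give Wada's actions \cite{Wad}. A theme of \cite{CP1} is to find out which properties of the Artin group persist for other pairs. It is shown there that $\wtil G$ is a Garside group whenever $h$ is a Garside element of a Garside group $H$. This yields biautomaticity, solutions to the word and conjugacy problems, and a finite dimensional classifying space.

It does not yield linearity. The Artin group of type $B_n$ is linear by the theorem of Bigelow \cite{Big} and Krammer \cite{Kra}. The same holds for all Artin groups of spherical type, by Cohen and Wales \cite{CW} and Digne \cite{Dig}. By \cite{CP2}, type $D_n$ covers the case where $H$ has order $2$. We know of no result in the literature which treats other pairs for all $n$, even for $(\Z,2)$. The group $G$ is linear as soon as $H$ is \cite{Nis}, but a semidirect product of two linear groups need not be linear, even if both are finitely generated free groups \cite{FP}.

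The aim of this paper is to give a criterion for the linearity of $\wtil G$ in terms of the pair $(H,h)$ alone.

\begin{defn}
A \emph{representative function} on a group $\Gamma$ is a function $g\mapsto\lambda(\theta(g)v)$, where $\theta:\Gamma\to\GL(V)$ is a finite dimensional complex representation, $v\in V$, and $\lambda\in V^\ast$.

We say that $h\in H$ is \emph{flexible} if it has a transcendental eigenvalue in some finite dimensional complex representation of $H$.
\end{defn}

That representation need not be faithful. For instance, an element of infinite order in the abelianization of $H$ is flexible, as a character shows. Every flexible element has infinite order.

\begin{thm}\label{main}
Let $H$ be a finitely generated group and let $h\in H$ be flexible. The following are equivalent.
\begin{description}
\item{(1)} $\wtil G=G\rtimes B_n$ is linear.
\item{(2)} The group $(H\ast H)\rtimes\Z$ is linear, where the generator of $\Z$ acts on each of the two free factors as conjugation by $h^2$.
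\item{(3)} There is a representative function $f$ on $H$ such that $f^{-1}(0)=\{1\}$ and $f(hgh^{-1})=f(g)$ for all $g\in H$.
\end{description}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold without the flexibility assumption.
\end{thm}

In particular, the answer does not depend on the number of strands. Condition (3) is usually easy to decide, and in Section \ref{Sect6} we obtain the following consequences.
\begin{itemize}
\item If $H$ is a linear Garside group with homogeneous relations and $h$ is a Garside element, then the Garside group $\wtil G$ is linear. This covers the pairs $(\Z,k)$ and all Artin groups $H$ of spherical type, and it can be iterated (Proposition \ref{garside}).
\item If $H$ is a finitely generated free group, a braid group, or a finitely generated virtually special group, then $\wtil G$ is linear for every $h$ of infinite order (Proposition \ref{braidsub}).
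\item If $H=\Z^k\rtimes_M\<h\>$, then $\wtil G$ is linear if and only if $M$ is diagonalizable. Thus $\wtil G$ can be non-linear when $H$ is the Heisenberg group (Proposition \ref{polycyclic}).
\end{itemize}

We have not been able to remove the flexibility assumption from $(3)\Rightarrow(1)$. If $H=\<h\>$ has finite order $e$, then $\wtil G$ is an orbifold braid group which contains the complex braid group $B(e,e,n)$ with index $e$ (see \cite{Fle}). The linearity problem for these groups is studied by Marin \cite{Mar} and Neaime \cite{Nea}, and it is not settled here.

In Section \ref{Sect2} we write $\wtil G$ as an amalgamated product, one of whose factors is the Artin group of type $B_n$. The method of making a representation of an amalgam faithful, by conjugating one factor with a generic matrix, goes back to Wehrfritz \cite{Weh} and Shalen \cite{Sha}. Its recent forms are due to Douba and Tsouvalas \cite{DT} and to Wu and Ye \cite{WY}. They require compatible representations of the two factors, and a matrix coefficient which detects the amalgamated subgroup. Our work lies in producing these data. Section \ref{Sect3} constructs the matrix coefficient on $H$, by means of automorphisms and derivations of $\C$. Section \ref{Sect4} extends the Lawrence--Krammer representation to $\wtil G$, after adding a direct summand. Theorem \ref{main} is proved in Section \ref{Sect5}.


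\section{An amalgamated product}\label{Sect2}

In this section $h$ has infinite order. Then $F=\<h_1,\dots,h_n\>$ is a free group on which $B_n$ acts by Artin's representation. The subgroup $A=F\rtimes B_n$ of $\wtil G$ is generated by $h_1$ and $B_n$, and it does not depend on $(H,h)$. Put
\[
x=h_1,\qquad c=\sigma_1x\sigma_1x^{-1},\qquad C=\<c,\sigma_2,\dots,\sigma_{n-1}\>,\qquad E=\<x,C\>.
\]
Our goal is the following description of $\wtil G$.

\begin{prop}\label{amalgam}
(1) The group $C$ centralizes $H_1$, and $C\cap G=\{1\}$. In particular, $E=\<x\>\times C$.

\smallskip
(2) The subgroups $\wtil G_1=G\rtimes C$ and $A_1=F\rtimes C$ consist of those elements of $\wtil G$ and of $A$ whose image in the symmetric group fixes $1$. So both have index $n$.

\smallskip
(3) There is a retraction $r:\wtil G_1\to H_1\times C$ which kills $H_2,\dots,H_n$. It maps $A_1$ onto $E$.

\smallskip
(4) If $a\in A\setminus E$, then $x$ and $axa^{-1}$ freely generate a free group of rank $2$.

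\smallskip
(5) $\wtil G=A\ast_E(H_1\times C)$.
\end{prop}

\begin{proof}
(1) By (\ref{action}), conjugating $\phi_1(y)$ successively by $\sigma_1$, $x$ and $\sigma_1$ gives
\[
x^{-1}\phi_2(y)x,\qquad \phi_2(y),\qquad x\phi_1(y)x^{-1}.
\]
Hence $c$ centralizes $H_1$, and so does $C$.

Next, $C\cap G=C\cap F$, and this subgroup of $A$ does not depend on $(H,h)$. We may therefore compute it when $H$ is free of rank $2$. In that case the centralizer of $H_1$ in $G$ is trivial.

(2) The image of $C$ in $B_n$ is $\<\sigma_1^2,\sigma_2,\dots,\sigma_{n-1}\>$, which is the stabilizer of the first strand.

(3) Conjugation by an element of $C$ fixes $H_1$ pointwise. It sends each $H_j$ with $j\ne1$ to a $G$-conjugate of some $H_l$ with $l\neq1$. So the projection $G\to H_1$ is $C$-invariant, and it extends by the identity on $C$.

(4) The element $axa^{-1}$ is conjugate in $F$ to some $h_j$. Suppose that it commutes with $x$. Then it lies in $\<x\>$, so $j=1$ and $axa^{-1}=x$. By (2) we can write $a=wc'$ with $w\in F$ and $c'\in C$. Then $w$ commutes with $x$, so $w\in\<x\>$ and $a\in E$. Finally, two non-commuting elements of $F$ freely generate a free group.

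(5) By \cite[Proposition 6.2]{CP1}, the group $\wtil G$ is the quotient of $H_1\ast B_n$ by the relations saying that $c,\sigma_2,\dots,\sigma_{n-1}$ centralize $H_1$. These relations hold in $A\ast_E(H_1\times C)$, which is generated by $H_1$ and $B_n$. We obtain a surjection from $\wtil G$ onto the amalgam. The natural map from the amalgam to $\wtil G$ is a left inverse of it.
\end{proof}


\section{Representative functions}\label{Sect3}

We say that a function $f$ on a group is \emph{bi-invariant} under a subgroup $K$ if $f(kgk')=f(g)$ for all $g$ and all $k,k'\in K$. This section is devoted to the following result.

\begin{prop}\label{biinv}
Let $H$ be finitely generated, let $h\in H$ be flexible, and assume Condition (3) of Theorem \ref{main}. Then $H$ has a representative function which is bi-invariant under $\<h\>$ and whose zero set is exactly $\<h\>$.
\end{prop}

We first recall some standard facts. The representative functions on a group form a $\C$-algebra, stable under left and right translations. If $f$ is representative, then so is $f^\alpha=\alpha\circ f$ for each field automorphism $\alpha$ of $\C$. So is $\partial\circ f$ for each derivation $\partial$ of $\C$, because a matrix representation $\pi$ gives rise to the representation
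\[
g\longmapsto\begin{pmatrix}\pi(g)&0\\ \partial\pi(g)&\pi(g)\end{pmatrix}.
\]
A representative function on a subgroup of finite index, extended by zero, is a coefficient of an induced representation, and is therefore representative. Lastly, $\Aut(\C)$ acts transitively on the transcendental numbers.

\begin{lemma}\label{generic}
Let $f_1,\dots,f_k$ be complex functions on a countable set. Then some linear combination of them vanishes only at their common zeros.
\end{lemma}

\begin{proof}
The space $\C^k$ is not a countable union of hyperplanes.
\end{proof}

\begin{lemma}\label{summand}
Let $h\in H$ be flexible and let $\mu\in\C$ be transcendental. Then there is a finite dimensional $H$-module $U_\mu$ which splits, as an $\<h\>$-module, into a line on which $h$ acts by $\mu$ and a complement $U'_\mu$.
\end{lemma}

\begin{proof}
In some $H$-module $U$, the element $h$ has a Jordan block with a transcendental eigenvalue $\nu$, say of size $k$. The tensor square of this block is a sum of blocks of sizes $2k-1,2k-3,\dots,1$, all with eigenvalue $\nu^2$. It remains to twist $U\otimes U$ by an automorphism of $\C$ which sends $\nu^2$ to $\mu$.
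\end{proof}

\begin{lemma}\label{fields}
Let $K\subset L$ be finitely generated subfields of $\C$. Then there are finitely many automorphisms of $\C$ whose common fixed points in $L$ are exactly the elements of $K$.
\end{lemma}

\begin{proof}
Choose $\alpha\in\Aut(\C/K)$ which sends a transcendence basis of $L$ over $K$ to a family algebraically independent over $L$. An element of $L$ fixed by $\alpha$ lies in $L\cap\alpha(L)$, and hence in the algebraic closure $L_0$ of $K$ in $L$. The extension $L_0/K$ is finite. Take $\alpha$ together with one extension to $\Aut(\C)$ of each $K$-embedding $L_0\to\C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{biinv}]
Call a representative function \emph{admissible} if it is bi-invariant under $\<h\>$ and vanishes at $1$. By Lemma \ref{generic}, it suffices to find finitely many admissible functions whose common zeros all lie in $\<h\>$.

Fix a transcendental number $\mu$. Let $m$ be the diagonal coefficient of $U_\mu$ given by the line and the complement of Lemma \ref{summand}. Then $m(1)=1$, and
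\[
m^\alpha(h^igh^j)=\alpha(\mu)^{i+j}\,m^\alpha(g)\qquad\text{for all }\alpha\in\Aut(\C).
\]
So $m^{\alpha_1}\cdots m^{\alpha_k}-1$ is admissible whenever $\alpha_1(\mu)\cdots\alpha_k(\mu)=1$. Choose $\iota\in\Aut(\C)$ with $\iota(\mu)=\mu^{-1}$, and put $p=m\,m^\iota$. The function $p$ is bi-invariant.

\medskip\noindent{\it Step 1. There are finitely many admissible functions such that, at each of their common zeros, the value of $m$ is an integral power of $\mu$.}

Since $H$ is finitely generated, the values of $m$ lie in a finitely generated field $L$ containing $\mu$. Apply Lemma \ref{fields} to $\Q(\mu)\subset L$, and call the resulting automorphisms $\alpha_1,\dots,\alpha_l$. Let $s,t\in\C$ be algebraically independent, and let $\beta_1,\beta_2,\beta_3\in\Aut(\C)$ send $\mu$ to $s$, $t$, $st$, respectively. We take the functions
\[
p-1,\qquad m^{\alpha_i}m^\iota-1\quad(1\le i\le l),\qquad m^{\beta_1}m^{\beta_2}m^{\beta_3\iota}-1 .
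\]

Let $g$ be a common zero. The first equation gives $m(g)\neq0$ and $\iota(m(g))=m(g)^{-1}$. The next $l$ equations then say that each $\alpha_i$ fixes $m(g)$. Thus $m(g)=R(\mu)$ for some non-zero $R\in\Q(X)$. The last equation reads $R(s)R(t)=R(st)$. This is an identity of rational functions in two variables. Hence $R$ has no zero or pole in $\C\setminus\{0\}$, and $R=X^k$ for some $k\in\Z$.

\medskip\noindent{\it Step 2. Let $f$ be as in Condition (3). There is an admissible function $\Phi$ such that $\Phi(g)=f(g)$ whenever $m(g)=1$.}

Using the Jordan form of $h$, we write
\[
f(h^kg)=\sum_\nu\nu^k\sum_{j=0}^Df_{\nu,j}(g)\,k^j\qquad(k\in\Z),
\]
where $\nu$ runs over a finite subset of $\C\setminus\{0\}$. The sequences $k\mapsto\nu^kk^j$ are linearly independent. So each $f_{\nu,j}$ is a linear combination of the functions $g\mapsto f(h^kg)$. In particular, it is representative and invariant under conjugation by $h$. Put
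\[
Q_\nu(g;X,Y)=\sum_{j=0}^Df_{\nu,j}(g)\,X^jY^{D-j}.
\]
Replacing $k$ by $k+1$ in the expansion of $f(h^kg)$ gives
\begin{equation}\label{shift}
Q_\nu(hg;X,Y)=\nu\,Q_\nu(g;X+Y,Y).
\end{equation}

Choose a derivation $\partial$ of $\C$ with $\partial\mu=\mu$, and set $\ell=(\partial\circ m)\,m^\iota$. By the Leibniz rule,
\begin{equation}\label{log}
\ell(hg)=\ell(gh)=\ell(g)+p(g).
\end{equation}
Each $\nu^{-1}$ is a product of two transcendental numbers. So there are $\gamma_\nu,\delta_\nu\in\Aut(\C)$ with $\gamma_\nu(\mu)\,\delta_\nu(\mu)=\nu^{-1}$. As in the classical construction of invariants of the additive group from a slice, define
\[
\Phi(g)=\sum_\nu m^{\gamma_\nu}(g)\,m^{\delta_\nu}(g)\;Q_\nu\bigl(g;-\ell(g),p(g)\bigr).
\]
This function is representative and invariant under conjugation by $h$. By (\ref{shift}) and (\ref{log}) we also have $\Phi(hg)=\Phi(g)$. Hence $\Phi$ is bi-invariant.

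If $m(g)=1$, then every $m^\alpha(g)$ equals $1$, and $p(g)=1$, $\ell(g)=0$. Therefore $\Phi(g)=\sum_\nu f_{\nu,0}(g)=f(g)$. In particular $\Phi(1)=0$, and Step 2 is complete.

\medskip
Now let $g$ be a common zero of $\Phi$ and the functions of Step 1. Then $m(h^{-k}g)=1$ for some $k\in\Z$. So $f(h^{-k}g)=\Phi(h^{-k}g)=\Phi(g)=0$, which means that $g=h^k$.
\end{proof}


\section{Extending the Lawrence--Krammer representation}\label{Sect4}

We keep the notation of Section \ref{Sect2}, and prove the following.

\begin{prop}\label{extension}
If $h$ is flexible, then $\wtil G$ has a finite dimensional complex representation which is faithful on $A$.
\end{prop}

Our starting point is the linearity of the braid groups. We use Krammer's parameters. The assertion about eigenvalues can be read from the matrices in \cite{Kra}.

\begin{thm}[Bigelow \cite{Big}, Krammer \cite{Kra}]\label{LK}
Let $q,t\in\C$ be algebraically independent. The Lawrence--Krammer representation of a braid group with parameters $q,t$ is faithful. It sends each standard generator to a diagonalizable matrix with eigenvalues in $\{1,-q,tq^2\}$.
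\end{thm}

\begin{proof}[Proof of Proposition \ref{extension}]
The group $A$ is the Artin group of type $B_n$. It embeds in the braid group on $n+1$ strands, with $x$ sent to the square of a standard generator (see \cite{Cri}). So Theorem \ref{LK} provides a faithful $A$-module
\[
V=\bigoplus_\mu V_\mu,\qquad\mu\in\{1,q^2,t^2q^4\},
\]
where $x$ acts on $V_\mu$ as the scalar $\mu$. Each $V_\mu$ is a $C$-module, since $C$ commutes with $x$.

For $\mu\neq1$, take $U_\mu$ and $U'_\mu$ from Lemma \ref{summand}. Let $U_1$ be the trivial $H$-module $\C$, and let $U_1'=0$. Identify $H$ with $H_1$, and form the $(H_1\times C)$-module
\[
W=\bigoplus_\mu U_\mu\otimes V_\mu .
\]
As a module over $E=\<x\>\times C$, it splits as
\[
W\cong V\oplus N,\qquad\text{where }N=\bigoplus_\mu U'_\mu\otimes V_\mu .
\]

The summand $N$ need not extend to $A$, and we correct this by induction. Regard $N$ as an $A_1$-module through the retraction $r:A_1\to E$, and let
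\[
I=\bigoplus_{aA_1\in A/A_1}a\otimes N
\]
be the induced $A$-module. As an $E$-module, $I=N\oplus N'$, where $N'$ is the sum over the cosets other than $A_1$.

We claim that $x$ acts trivially on $N'$. Indeed, if $a\notin A_1$, then $a^{-1}xa$ is conjugate in $F$ to some $h_j$ with $j\neq1$, so it is killed by $r$. Consequently $N'$ extends to a module over $H_1\times C$ on which $H_1$ acts trivially.

The $A$-module $V\oplus I$ and the $(H_1\times C)$-module $W\oplus N'$ both restrict to the $E$-module $V\oplus N\oplus N'$. By Proposition \ref{amalgam}(5), they define a representation of $\wtil G$. Its restriction to $A$ contains $V$.
\end{proof}


\section{Linearity}\label{Sect5}

Two lemmas precede the proof of Theorem \ref{main}. The first is a version of the criterion of Wu and Ye \cite[Corollary 2.4]{WY}; see also \cite{DT}. We include its short proof.

\begin{lemma}\label{bending}
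Let $\Gamma=\Gamma_1\ast_K\Gamma_2$. Suppose that some finite dimensional complex representation of $\Gamma$ is faithful on $K$. Suppose also that some representative function $f$ on $\Gamma$ is bi-invariant under $K$, vanishes on $K$, and has no zero in $(\Gamma_1\cup\Gamma_2)\setminus K$. Then $\Gamma$ is linear.
\end{lemma}

\begin{proof}
We may assume that $f\ne0$. Let $\theta$ be the representation of $\Gamma$ on the span of the right translates of $f$, which is finite dimensional. Let $T$ be the operator $u\mapsto u(1)f$ on this space. Then
\[
T\neq0,\qquad T\theta(g)T=f(g)\,T\quad\text{for all }g\in\Gamma.
\]
In particular $T^2=0$. By bi-invariance, $\theta(k)T=T=T\theta(k)$ for $k\in K$. Let $z$ be an indeterminate. We can thus define a representation $\theta_z$ of $\Gamma$ over $\C(z)$ by
\[
\theta_z(a)=\theta(a)\ \ (a\in\Gamma_1),\qquad
\theta_z(b)=(1+zT)\,\theta(b)\,(1-zT)\ \ (b\in\Gamma_2).
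\]

Let $g=a_1b_1\cdots a_lb_l$, with $l\ge1$, $a_i\in\Gamma_1\setminus K$ and $b_i\in\Gamma_2\setminus K$. The coefficient of $z^{2l}$ in $\theta_z(g)$ is
\[
(-1)^l\,f(b_1)f(a_2)f(b_2)\cdots f(a_l)f(b_l)\;\theta(a_1)T\neq0 .
\]
So $\theta_z(g)\neq1$. If $g\in(\Gamma_1\cup\Gamma_2)\setminus K$, then $f(g)\neq f(1)$, so again $\theta_z(g)\neq1$. Every element of $\Gamma$ is conjugate to an element of one of these two kinds, or to an element of $K$. Hence the sum of $\theta_z$ and a representation faithful on $K$ is faithful. Finally, the field $\C(z)$ embeds in $\C$.
\end{proof}

\begin{lemma}\label{traces}
Let $\theta:\Gamma\to\GL_d(\C)$ be a representation of a countable group. There are words $w_1,\dots,w_k$ in two letters and numbers $c_1,\dots,c_k\in\C$ such that
\[
P(u,v)=\sum_{i=1}^kc_i\bigl(\tr\theta(w_i(u,v))-d\bigr)
\]
is non-zero for all $u,v\in\Gamma$ for which $\theta(\<u,v\>)$ is not nilpotent.
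\end{lemma}

\begin{proof}
Each word $w$ defines a regular function $\tr w-d$ on $\GL_d(\C)^2$. By Hilbert's basis theorem, finitely many of these functions have the same common zeros as the whole family. A common zero generates a group all of whose elements have trace $d$. These elements are then unipotent, and the group is nilpotent by Kolchin's theorem. We conclude with Lemma \ref{generic}.
\end{proof}

Note that $P$ is invariant under simultaneous conjugation, and that $P(1,1)=0$.

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Put $\delta=h_1\sigma_1h_1\sigma_1$. From (\ref{action}) we get
\[
\delta\,\phi_i(y)\,\delta^{-1}=\phi_i(h^2yh^{-2})\qquad\text{for }i=1,2\text{ and }y\in H.
\]
The image $\sigma_1^2$ of $\delta$ in $B_n$ has infinite order. So $\<H_1,H_2,\delta\>$ is the group in (2).

\smallskip
$(2)\Rightarrow(3)$. Apply Lemma \ref{traces} to a faithful representation of $(H_1\ast H_2)\rtimes\Z$, and set
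\[
f_0(g)=P(\phi_1(g),\phi_2(g))\qquad(g\in H).
\]
This function is representative and invariant under conjugation by $h^2$, and $f_0(1)=0$. If $g\neq1$, then $\phi_1(g)$ and $\phi_2(g)$ generate a free product of two non-trivial groups. Such a group is not nilpotent, so $f_0(g)\neq0$. Thus $f(g)=f_0(g)\,f_0(hgh^{-1})$ satisfies (3).

Flexibility has not been used so far.

\smallskip
$(3)\Rightarrow(1)$. We apply Lemma \ref{bending} to $\wtil G=A\ast_E(H_1\times C)$. Let $\theta$ be the representation of Proposition \ref{extension}. It is faithful on $A$, and so on $E$. It remains to find the function required by the lemma.

Let $P$ be attached to $\theta$ by Lemma \ref{traces}. For $g\in\wtil G$, set
\[
u(g)=[x,gxg^{-1}],\qquad f_1(g)=P\bigl(u(g),\,x\,u(g)\,x^{-1}\bigr).
\]
The function $f_1$ is a polynomial in the entries of $\theta(g)$ and $\theta(g)^{-1}$, so it is representative. Since $x$ is central in $E$, we have $u(ege')=e\,u(g)\,e^{-1}$ for $e,e'\in E$. Hence $f_1$ is bi-invariant under $E$ and vanishes on $E$.

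Let $a\in A\setminus E$. By Proposition \ref{amalgam}(4), the elements $u(a)$ and $xu(a)x^{-1}$ generate a non-abelian free subgroup of $A$. As $\theta$ is faithful on $A$, we get $f_1(a)\neq0$.

Next, take the function on $H\cong H_1$ given by Proposition \ref{biinv}. Compose it with the homomorphism
\[
\wtil G_1\stackrel{r}{\longrightarrow}H_1\times C\longrightarrow H_1,
\]
and extend it by zero to a representative function $f_2$ on $\wtil G$. The group $E$ lies in $\wtil G_1$ and is mapped onto $\<x\>$. So $f_2$ is bi-invariant under $E$. Its zero set in $H_1\times C$ is exactly $E$.

By Lemma \ref{generic}, some linear combination of $f_1$ and $f_2$ satisfies the hypotheses of Lemma \ref{bending}.
\end{proof}


\section{Garside groups and other examples}\label{Sect6}

We begin with the Garside groups of \cite[Theorem 6.1]{CP1}.

\begin{prop}\label{garside}
Let $H$ be a Garside group, and let $h$ be a Garside element which has infinite order in the abelianization of $H$. Then $\wtil G$ is linear if and only if $H$ is linear.
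\end{prop}

\begin{proof}
One direction is clear, since $H$ embeds in $\wtil G$. Conversely, let $\pi$ be a faithful representation of $H$. By Lemma \ref{generic}, some linear combination $f_0(g)$ of the entries of $\pi(g)-1$ vanishes only at $g=1$. Conjugation by $h$ permutes the finitely many atoms, so some power $h^k$ with $k\geq1$ is central. Then
\[
f(g)=\prod_{i=0}^{k-1}f_0(h^igh^{-i})
\]
satisfies Condition (3). Since $h$ is flexible, Theorem \ref{main} applies.
\end{proof}

The hypothesis on $h$ holds whenever the Garside monoid has homogeneous relations. It therefore holds for every Artin group of spherical type, and these groups are linear by \cite{CW}, \cite{Dig}. It also holds for the Garside element $(h_1\sigma_1\cdots\sigma_{n-1})^n$ of $\wtil G$, as one sees by projecting to $B_n$. So the construction may be repeated any number of times without losing linearity.

\paragraph{Remark.}
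The appendix of \cite{CP1} lists three types of Wada representations $B_n\to\Aut(F_n)$. For type (1), the group $F_n\rtimes B_n$ is linear by Proposition \ref{garside} with $H=\Z$. Types (2) and (3) are equivalent by \cite[Proposition A.1]{CP1}, and they reduce to known results. Indeed, take $H$ of order $2$ and $n+1$ strands. Then $B_n$ acts on the free basis $h_1h_{n+1},\dots,h_nh_{n+1}$ by the representation of type (2). So $F_n\rtimes B_n$ lies in the Artin group of type $D_{n+1}$ (see \cite{CP2}). Thus all three types give linear groups.

\medskip
In the next examples no power of $h$ needs to be central.

\begin{prop}\label{braidsub}
Let $H$ be a finitely generated group having a subgroup of finite index which embeds in a braid group. Then $\wtil G$ is linear for every $h\in H$ of infinite order.
\end{prop}

\begin{proof}
Budney \cite{Bud} proved that, for suitable algebraically independent $q$ and $t$ of modulus $1$, the Lawrence--Krammer representation preserves a definite Hermitian form.

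In this representation every non-trivial braid has a transcendental eigenvalue. Indeed, suppose that a braid has only algebraic eigenvalues. The coefficients of its characteristic polynomial are Laurent polynomials in $q,t$ over $\Z$, so they must be constant. At $q=t=1$ Krammer's matrices are permutation matrices, so the eigenvalues are roots of unity. A unitary matrix with such eigenvalues has finite order. Since the representation is faithful and braid groups are torsion free, the braid is trivial.

By restriction and induction we obtain a faithful unitary representation $\pi$ of $H$, of some dimension $d$. In it, a power of $h$ has a transcendental eigenvalue. So $h$ is flexible, and $f(g)=d-\tr\pi(g)$ satisfies Condition (3).
\end{proof}

Every right-angled Artin group embeds in a braid group \cite{KK}. So Proposition \ref{braidsub} applies to all finitely generated virtually special groups, and in particular to free groups of finite rank and to surface groups.

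We finish with a family in which both answers occur.

\begin{prop}\label{polycyclic}
Let $M\in\GL_k(\Z)$, and let $H=\Z^k\rtimes\<h\>$, where $h$ has infinite order and acts by $M$. Then $\wtil G$ is linear if and only if $M$ is diagonalizable over $\C$.
\end{prop}

\begin{proof}
The element $h$ is flexible, so we have to decide Condition (3).

Suppose that $M$ is diagonalizable. Then $\Q^k$ is a direct sum of number fields $K_i$, on each of which $M$ acts as multiplication by an algebraic unit. Write $v_i$ for the components of $v\in\Z^k$. The function
\[
f(vh^j)=j^2+\sum_iN_{K_i/\Q}(v_i)^2
\]
is a polynomial in $j$ and the coordinates of $v$, so it is representative. It satisfies Condition (3), because units have norm $\pm1$.

Now suppose that $M$ is not diagonalizable. Let $f$ be a representative function invariant under conjugation by $h$. On $\Z^k$ it can be written uniquely as a finite sum $\sum_\chi\chi\,p_\chi$, where the $\chi$ are distinct characters and the $p_\chi$ are non-zero polynomials. The matrix $M$ permutes the terms of this sum. So some power $M'=M^l$ with $l\ge1$ fixes every $\chi$ and every $p_\chi$.

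Let $S$ be the logarithm of the unipotent part of $M'$. It is a non-zero nilpotent rational matrix, whose image lies in that of $M'-1$. Choose $w\in\Q^k$ with $v=Sw\neq0$ and $Sv=0$. After scaling $w$, we may assume that $v\in(M'-1)\Z^k$. Then $\chi(v)=1$ for every $\chi$ in the sum.

For all $z\in\C$, the matrix $\exp(zS)$ lies in the Zariski closure of $\<M'\>$, and so it fixes $p_\chi$. Thus $p_\chi(w/z+v)=p_\chi(w/z)$ for $z\ne0$. Letting $z$ tend to infinity gives $p_\chi(v)=p_\chi(0)$. So $f$ takes the same value at $v$ as at the identity, and Condition (3) fails.
\end{proof}

\paragraph{Remark.}
The obstruction in Condition (2) has a classical instance. If $H=\<a,h\mid hah^{-1}=a^2\>$, then the group in (2) contains
\[
\<a,b,t\mid tat^{-1}=a^4,\ tbt^{-1}=b^4\>,
\]
whose non-linearity is due to Wehrfritz \cite{Weh}; see also \cite{DS}.

\end{document}
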